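\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}\,}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Small Deviations of Gaussian Fields in $L_q$--Spaces:\\ Elementary Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Lifshits, Linde and Shi bounded the small deviation probabilities of Gaussian
fields in $L_q(\R^N,\mu)$ by means of the mixed entropy of $\mu$. They deduced
the exact logarithmic order for fractional Brownian motion and self--similar
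$\mu$. We give short proofs of these theorems in their full generality.

For the upper bounds we evaluate the field at random points and apply Jensen's
inequality. For the lower bounds we contract finitely many Gaussian coordinates,
which turns the field into an average of its own interpolation errors. We use no
operator theory, no chaining, and none of the Anderson, \v{S}id\'ak or Gaussian
correlation inequalities.
\end{abstract}

\noindent
{\bf Key words:} small deviations, Gaussian fields, fractional Brownian motion,
self--similar measures, mixed entropy, quantization.

\section{Introduction}

This note concerns the probability that a centered Gaussian field
$X=(X(t),\,t\in T)$ is small in $L_q(T,\mu)$. Here $1\le q<\infty$, and
$\mu\ne0$ is a finite Borel measure which may well be singular. Writing
$\|\cdot\|$ for the norm of $L_q(T,\mu)$, we look for the order, as $\eps\to0$, of
\[
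 \ph_X(\eps):=-\log\P(\|X\|\le\eps).
\]
The notation $f\preceq h$, or $h\succeq f$, stands for $\limsup f/h<\infty$, and
$f\approx h$ for the two relations together. Whether the ball is open or closed
has no effect on the orders below.

The basic example is the fractional Brownian motion $W_H$ on $\R^N$, $0<H<1$.
It is the continuous centered Gaussian field with $W_H(0)=0$ and
$\E|W_H(t)-W_H(s)|^2=|t-s|^{2H}$. Lifshits, Linde and Shi
\cite[Theorems 1.1 and 5.7]{LLS} proved the following; the definitions are
recalled in Section \ref{s:ss}.

\begin{thm}\label{t:ss}
Let $\mu$ be a self--similar measure on $\R^N$ with contraction factors
$\lambda_j$ and weights $\rho_j$, $1\le j\le m$, and assume the strong open set
condition. Define $\gamma\in(0,q)$ by
$\sum_{j=1}^m\lambda_j^{H\gamma}\rho_j^{\gamma/q}=1$. Then
\[
 \ph_{W_H}(\eps)\approx\eps^{-\gamma q/(q-\gamma)}.
\]
In particular, if the underlying self--similar set has Hausdorff dimension $D>0$,
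then $\ph_{W_H}(\eps)\approx\eps^{-D/H}$ for the $D$--dimensional Hausdorff
measure on it.
\end{thm}

They derived it from four general estimates, which are stated in Section
\ref{s:main}. We reprove these as well. The case $N=1$ had been treated in
\cite{LLS1}. For $q=2$ spectral methods are available, see the survey \cite{NP}.

In \cite{LLS} the upper bound for the probability rests on Anderson's inequality,
a comparison of medians with moments, Chernoff's bound and, for $W_H$, the weak
correlation inequality. The lower bound passes through four outside results:
the Carl--Stephani theorem on Kolmogorov numbers of H\"older operators, an estimate
from \cite{LLS1} for $\ell_q$--sums of operators, a Carl type inequality, and the
theorem of Li and Linde \cite{LL} linking entropy numbers to small balls.
Self--similar measures require, in addition, a count of lattice paths and a
renewal type lemma.

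None of these tools is needed here. They are replaced by two elementary
inequalities, Propositions \ref{p:up} and \ref{p:low}, each obtained from a
pointwise bound on a finite--dimensional Gaussian density. Apart from textbook
material, we quote only Hutchinson's basic results on self--similar sets.

Several ideas come from earlier work. Bounding the joint density by conditional
variances is the usual route to upper estimates in the $\sup$--norm, see for
instance \cite{GLW}. We carry it over to $L_q$ by using Jensen's inequality in the
exponent, a device familiar from bounds on Wiener integrals \cite{Sy}. That good
finite rank approximation forces a lower bound for small balls is a result of
Li and Linde \cite{LL}. Proposition \ref{p:low} is a version of this principle
with a direct proof, and it takes the place of the customary chaining with
\v{S}id\'ak's inequality \cite{Ta,AL}. Lemma \ref{l:lnd} is a variant of Pitt's
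local nondeterminism \cite{Pi}, proved by the standard Fourier argument. The
allocation of points in Lemma \ref{l:quant} and the families of words in Section
\ref{s:ss} are standard in quantization theory \cite{GL1,GL2}. Finally,
Mourtada \cite{Mo} has recently characterized general Gaussian small ball
probabilities by covering numbers and local widths. We do not use this result,
which would leave those quantities to be estimated.

\section{Main results}\label{s:main}

The four theorems of this section are Theorems 2.1--2.4 of \cite{LLS}. All fields
are centered, Gaussian and measurable. For $a>0$ and $\beta\in\R$ put
\[
 g(n):=n^{-1/a}\,(\log(n+1))^{\beta},\qquad
 \Phi(\eps):=\eps^{-a}\,(\log(1/\eps))^{a\beta}.
\]

Let $T$ be a metric space. Denote by $v_X(t,\tau)$ the conditional standard
deviation of $X(t)$ given all $X(s)$ with $\dist(s,t)\ge\tau$. This is the
distance in $L_2(\P)$ from $X(t)$ to the span of those variables, so it is
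non--decreasing in $\tau\in[0,\infty]$. Let
$v_X(A,\tau):=\inf_{t\in A}v_X(t,\tau)$ and
\[
 \delta_\mu(n):=\sup\,\min_{i\le n}\ v_X(A_i,\tau_i)\,\mu(A_i)^{1/q}.
\]
The supremum runs over disjoint non--empty Borel sets $A_1,\dots,A_n\subset T$,
with $\tau_1:=\infty$ and $\tau_i:=\dist(A_i,A_1\cup\dots\cup A_{i-1})$ for $i\ge2$.

\begin{thm}\label{t:1}
If $\delta_\mu(n)\succeq n^{-1/q}g(n)$, then $\ph_X\succeq\Phi$.
\end{thm}

For $T\subset\R^N$ there are two versions involving cubes. Put
$J(A):=(\diam A)^H\mu(A)^{1/q}$ and
\[
 \overline\delta_\mu(n):=\sup\,\min_{i\le n}\
 v_X\Big(Q_i,\frac{\diam Q_i}{2\sqrt N}\Big)\mu(Q_i)^{1/q},\qquad
 \delta^{(H,q)}_\mu(n):=\sup\,\min_{i\le n}J(Q_i),
\]
where both suprema run over cubes $Q_1,\dots,Q_n\subset T$ with disjoint interiors.

\begin{thm}\label{t:2}
If $T\subset\R^N$ and $\overline\delta_\mu(n)\succeq n^{-1/q}g(n)$, then
$\ph_X\succeq\Phi$.
\end{thm}

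\begin{thm}\label{t:3}
If $T\subset\R^N$ is bounded and $\delta^{(H,q)}_\mu(n)\succeq n^{-1/q}g(n)$, then
$\ph_{W_H}\succeq\Phi$.
\end{thm}

The estimate in the other direction uses the outer mixed entropy
\[
 \sigma^{(H,q)}_\mu(n):=\inf\Big(\sum_{j=1}^nJ(A_j)^r\Big)^{1/r},
 \qquad \frac1r:=\frac HN+\frac1q,
\]
the infimum being over coverings of the support of $\mu$ by compact sets
$A_1,\dots,A_n$.

\begin{thm}\label{t:4}
Let $T\subset\R^N$ be compact and suppose that, for some $0<H\le1$,
\begin{equation}\label{hol}
 \E|X(t)-X(s)|^2\le C\,|t-s|^{2H},\qquad s,t\in T.
\end{equation}
If $\sigma^{(H,q)}_\mu(n)\preceq n^{-\nu}(\log n)^\beta$ with $\nu\ge0$, then
$\ph_X\preceq\Phi$, where $1/a=\nu+H/N$.
\end{thm}

Throughout, $c$ and $C$ are positive constants that may change from line to line
and do not depend on $n$, $k$ or $\eps$. If $u>0$ is fixed and
$n=\lceil u\Phi(\eps)\rceil$, then $g(n)/\eps\to u^{-1/a}a^\beta$ as $\eps\to0$.
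Since $\ph_X$ is non--increasing, taking $u$ small, respectively large, gives
\begin{align}
 \ph_X(c\,g(n))\ge n\ \text{ for large }n&\quad\Longrightarrow\quad\ph_X\succeq\Phi,
 \label{inv1}\\
 \ph_X(C g(n))\le Cn\ \text{ for large }n&\quad\Longrightarrow\quad\ph_X\preceq\Phi.
 \label{inv2}
\end{align}

Theorems \ref{t:1}--\ref{t:3} are proved in Section \ref{s:up}, Theorem \ref{t:4}
in Section \ref{s:low}, and Theorem \ref{t:ss} in Section \ref{s:ss}. A reader
interested only in Theorem \ref{t:ss} may skip Subsections \ref{ss:cubes} and
\ref{ss:mixed}.

\section{Upper bounds for small deviation probabilities}\label{s:up}

\subsection{Proof of Theorem \ref{t:1}}

\begin{prop}\label{p:up}
Let $A_1,\dots,A_n$ be disjoint Borel sets with
$v_X(A_i,\tau_i)\,\mu(A_i)^{1/q}\ge\delta>0$ for every $i$. Then, for all $\eps>0$,
\[
 \P(\|X\|\le\eps)\le\Big(\frac{\ee\,\eps}{n^{1/q}\,\delta}\Big)^n .
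\]
\end{prop}

\begin{proof}
Fix points $t_i\in A_i$ and let $Z_i:=\mu(A_i)^{1/q}X(t_i)$. Given
$Z_1,\dots,Z_{i-1}$, the variable $Z_i$ is normal with standard deviation at least
$\delta$. Hence $(Z_1,\dots,Z_n)$ has a density bounded by
$(\sqrt{2\pi}\,\delta)^{-n}$. As
$\int_\R\ee^{-|z|^q}\dd z=2\Gamma(1+1/q)\le2<\sqrt{2\pi}$, we get for $\lambda>0$
\begin{equation}\label{lap}
 \E\exp\Big(-\lambda\sum_i\mu(A_i)|X(t_i)|^q\Big)\le(\lambda^{1/q}\delta)^{-n}.
\end{equation}
Now average over $(t_1,\dots,t_n)$ with respect to the product of the probability
measures $\mu|_{A_i}/\mu(A_i)$. The average of the sum in (\ref{lap}) is
$\sum_i\int_{A_i}|X|^q\dd\mu\le\|X\|^q$. By Jensen's inequality and Fubini's theorem,
\[
 \E\ee^{-\lambda\|X\|^q}\le(\lambda^{1/q}\delta)^{-n}.
\]
Thus $\P(\|X\|\le\eps)\le\ee^{\lambda\eps^q}(\lambda^{1/q}\delta)^{-n}$, and we take
$\lambda=n\eps^{-q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
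For large $n$ the proposition applies with $\delta=c\,n^{-1/q}g(n)$. It gives
$\ph_X(\ee^{-2}c\,g(n))\ge n$, and (\ref{inv1}) concludes.
\end{proof}

\subsection{Proof of Theorem \ref{t:2}}\label{ss:cubes}

By Theorem \ref{t:1} it is enough to show that
$\delta_\mu(n)\ge\overline\delta_\mu(Kn)$ for $K:=(6N)^N$. Take $Kn$ cubes with
disjoint interiors. We may assume that their sides are positive, since
$v_X(t,0)=0$.

Select a smallest cube $Q$, of side $\ell$, and delete all cubes at distance less
than $\ell$ from it, including $Q$. Each deleted cube contains a cube of side
$\ell$ lying within distance $3\sqrt N\ell$ of the center of $Q$. By comparing
volumes, at most $K$ cubes are deleted. We can therefore repeat this step until
$n$ cubes have been selected. Call them $A_1,\dots,A_n$, in the reverse order of
selection. They are disjoint, and $\tau_i$ is at least the side of $A_i$, which is
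$\diam A_i/\sqrt N$. The claim follows because $v_X(A_i,\tau)$ is non--decreasing
in $\tau$.\qed

\subsection{Proof of Theorem \ref{t:3}}

The field $W_H$ degenerates at the origin, so we work with $Y:=W_H+\xi$, where
$\xi$ is a standard normal variable independent of $W_H$. For $\eps\le1$,
independence gives
\[
 \P(\|Y\|\le2\eps)\ge\P(\|W_H\|\le\eps)\,\P\big(|\xi|\,\mu(T)^{1/q}\le\eps\big)
 \ge c\,\eps\,\P(\|W_H\|\le\eps).
\]
Since $\log(1/\eps)=o(\Phi(\eps))$, it follows that
\begin{equation}\label{YW}
 \ph_Y\succeq\Phi\quad\Longrightarrow\quad\ph_{W_H}\succeq\Phi.
\end{equation}

\begin{lemma}\label{l:lnd}
For each $L>0$ there is $c>0$ such that $v_Y(t,\tau)\ge c\,\tau^H$ for all
$t\in\R^N$ and $0<\tau\le L$.
\end{lemma}

\begin{proof}
Let $Z=Y(t)-\sum_ja_jY(s_j)$ be a finite combination with $|s_j-t|\ge\tau$. Write
$Z=\int Y\dd\eta$, where the signed measure $\eta$ has mass $1$ at $t$ and $-a_j$
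at $s_j$. By scaling and rotation,
$\int|\ee^{i\langle s,x\rangle}-1|^2|x|^{-N-2H}\dd x$ is a constant multiple of
$|s|^{2H}$. Polarizing, we obtain
\[
 \Var Z=\eta(\R^N)^2+c\int_{\R^N}\frac{|G(x)|^2}{|x|^{N+2H}}\dd x,
 \qquad G(x):=\int(\ee^{i\langle s,x\rangle}-1)\dd\eta(s).
\]
Fix a smooth $\psi:\R^N\to[0,1]$ with $\psi(0)=1$ and $\psi(s)=0$ for $|s|\ge1$.
Then $\psi(s)=\int\ee^{i\langle s,x\rangle}h(x)\dd x$ with $h$ rapidly decreasing,
and
\[
 1=\int\psi\Big(\frac{s-t}{\tau}\Big)\dd\eta(s)
 =\psi(-t/\tau)\,\eta(\R^N)
 +\int G(x)\,\ee^{-i\langle t,x\rangle}\tau^Nh(\tau x)\dd x .
\]
The Cauchy--Schwarz inequality yields
\[
 1\le\Big(1+c^{-1}\!\int\tau^{2N}|h(\tau x)|^2|x|^{N+2H}\dd x\Big)\Var Z
 =(1+C\tau^{-2H})\Var Z .
\]
Hence $v_Y(t,\tau)^2\ge\tau^{2H}/(L^{2H}+C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:3}]
As $T$ is bounded, the lemma shows that
$\overline\delta_\mu(n)\ge c\,\delta_\mu^{(H,q)}(n)$ for the field $Y$. Apply
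Theorem \ref{t:2} and (\ref{YW}).
\end{proof}

\section{Lower bounds for small deviation probabilities}\label{s:low}

In this section $T\subset\R^N$ is compact and $X$ satisfies (\ref{hol}). By
Kolmogorov's criterion we may take $X$ continuous. By Fubini's theorem this changes
$\|X\|$ only on a null set.

\subsection{Contraction of coordinates}

Given points $t_1,t_2,\ldots\in T$, consider the interpolation errors
\[
 R_0:=X,\qquad R_k(t):=X(t)-\E\big(X(t)\mid X(t_1),\dots,X(t_k)\big).
\]

\begin{prop}\label{p:low}
For every $n\ge1$ and $p\ge1$,
\[
 \P\Big(\|X\|\le\frac{2p}{n^p}\sum_{k=1}^nk^{p-1}\,\E\|R_{k-1}\|\Big)
 \ge\frac12\,\ee^{-pn}.
\]
\end{prop}

\begin{proof}
Apply the Gram--Schmidt procedure to $X(t_1),\dots,X(t_n)$ to get independent
standard normal variables $\xi_1,\dots,\xi_n$. (If $X(t_k)$ lies in the span of its
predecessors, let $\xi_k$ be a new standard normal variable, independent of
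everything else.) With $f_k(t):=\E[X(t)\xi_k]$ we have
$R_{k-1}=R_k+\xi_kf_k$. So $X=R_n+\sum_{k\le n}\xi_kf_k$, and $R_n$ is independent
of $(\xi_1,\dots,\xi_n)$. Put $\theta_k:=(k/n)^p$ for $0\le k\le n$, and
\begin{equation}\label{abel}
 \widetilde X:=R_n+\sum_{k=1}^n\theta_k\xi_kf_k
 =\sum_{k=1}^n(\theta_k-\theta_{k-1})R_{k-1}.
\end{equation}
The second equality is summation by parts, using $\theta_0=0$ and $\theta_n=1$.

For $0<\theta_k\le1$ the density of $\theta_k\xi_k$ is everywhere at most
$1/\theta_k$ times the density of $\xi_k$. Conditioning on $R_n$, we deduce that
for every $\eps\ge0$
\[
 \P(\|X\|\le\eps)\ge\theta_1\cdots\theta_n\,\P(\|\widetilde X\|\le\eps).
\]
Here $\theta_1\cdots\theta_n=(n!/n^n)^p\ge\ee^{-pn}$. Since
$0\le\theta_k-\theta_{k-1}\le p\,k^{p-1}n^{-p}$, identity (\ref{abel}) shows that
the radius in the statement is at least $2\,\E\|\widetilde X\|$. For this radius
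Markov's inequality gives $\P(\|\widetilde X\|\le\eps)\ge1/2$.
\end{proof}

It remains to choose the points. For a finite set $F\ne\emptyset$ let
\[
 e(F):=\Big(\int\dist(t,F)^{Hq}\dd\mu(t)\Big)^{1/q},\qquad
 e_\mu(n):=\inf_{F\subset T,\ \#F\le n}e(F).
\]
The non--increasing sequence $e_\mu(n)$ is a power of the usual quantization error
of $\mu$.

\begin{prop}\label{p:quant}
If $e_\mu(n)\preceq g(n)$, then $\ph_X\preceq\Phi$.
\end{prop}

\begin{proof}
For $l=1,2,4,8,\dots$ choose $t_l,\dots,t_{2l-1}\in T$, repetitions allowed, forming
a set $F_l$ with $e(F_l)\le Cg(l)$. Given $k\ge2$, take the power of two $l$ with
$2l\le k<4l$. Then $F_l\subset\{t_1,\dots,t_{k-1}\}$. Conditional expectation
predicts $X(t)$ at least as well as the value of $X$ at the nearest point of
$F_l$, so $\Var R_{k-1}(t)\le C\dist(t,F_l)^{2H}$. Since $R_{k-1}(t)$ is centered
normal,
\[
 \E\|R_{k-1}\|\le\Big(\int\E|R_{k-1}(t)|^q\dd\mu(t)\Big)^{1/q}
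 \le C\,e(F_l)\le Cg(k).
\]
The final bound also holds for $k=1$, because $\Var X(t)$ is bounded on $T$.

Let $p:=1+1/a+|\beta|$. The sequence $k^{p-1}g(k)=k^{|\beta|}(\log(k+1))^\beta$ is
non--decreasing, so the radius in Proposition \ref{p:low} is at most $Cg(n)$. Thus
$\ph_X(Cg(n))\le pn+\log2$, and (\ref{inv2}) applies.
\end{proof}

\subsection{Proof of Theorem \ref{t:4}}\label{ss:mixed}

The theorem follows at once from Proposition \ref{p:quant} and the next lemma.

\begin{lemma}\label{l:quant}
For all $n\ge1$ we have $e_\mu(2n)\le C\,n^{-H/N}\sigma_\mu^{(H,q)}(n)$.
\end{lemma}

\begin{proof}
Let $A_1,\dots,A_n$ cover the support of $\mu$. After intersecting with $T$ we may
assume $A_j\subset T$, and we ignore empty sets. Write $J_j:=J(A_j)$, take any
$s>(\sum_jJ_j^r)^{1/r}$, and put $n_j:=\lfloor nJ_j^r/s^r\rfloor+1$. Then
$\sum_jn_j\le2n$.

Enclose $A_j$ in a cube of side $\diam A_j$ and divide it into
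$\lfloor n_j^{1/N}\rfloor^N$ equal subcubes. Pick a point of $A_j$ in every subcube
that meets $A_j$. Together these points form a set $F\subset T$ with $\#F\le2n$ and
$\dist(t,F)\le Cn_j^{-1/N}\diam A_j$ for $t\in A_j$. Using $n_j\ge nJ_j^r/s^r$ and
$q=r+rHq/N$, we get
\[
 e(F)^q\le C\sum_jJ_j^q\,n_j^{-Hq/N}
 \le C\Big(\frac{s^r}{n}\Big)^{Hq/N}\sum_jJ_j^r\le C\,n^{-Hq/N}s^q .
\]
Now take the infimum over $s$ and over the coverings.
\end{proof}

\section{Self--similar measures and sets}\label{s:ss}

Let $S_1,\dots,S_m$, $m\ge2$, be similarities of $\R^N$ with contraction factors
$\lambda_j\in(0,1)$, and let $\rho_j>0$ be weights with sum one. By \cite{Hu} there
is a unique non--empty compact set $T=\bigcup_jS_j(T)$, and a unique compactly
supported probability measure
\[
 \mu=\sum_{j=1}^m\rho_j\,\mu\circ S_j^{-1}.
\]
The support of $\mu$ is $T$. The strong open set condition asks for a bounded open
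set $\Omega$ that meets $T$ and whose images $S_j(\Omega)$ are disjoint subsets of
$\Omega$.

For a word $w=j_1\dots j_k$ put $S_w:=S_{j_1}\circ\dots\circ S_{j_k}$. Let
$\lambda_w$ and $\rho_w$ be the corresponding products, and let
$\Lambda(w):=\lambda_w^H\rho_w^{1/q}$. The equation defining $\gamma$ reads
$\sum_j\Lambda(j)^\gamma=1$. Its left side decreases from $m$ at $\gamma=0$ to a
value below $1$ at $\gamma=q$, so indeed $0<\gamma<q$. In what follows
$\beta=0$ and $1/a:=1/\gamma-1/q$, that is, $a=\gamma q/(q-\gamma)$.

\begin{proof}[Proof of Theorem \ref{t:ss}]
\emph{Step 1. A family of words.} Fix $n$ and start from the family consisting of
the empty word. As long as the family contains a word $w$ with
$\Lambda(w)>n^{-1/\gamma}$, replace $w$ by $w1,\dots,wm$. The process stops,
because $\max_j\Lambda(j)<1$. Every replacement preserves the properties
\begin{equation}\label{words}
 \sum_w\Lambda(w)^\gamma=1,\qquad \mu=\sum_w\rho_w\,\mu\circ S_w^{-1},\qquad
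 \text{the $S_w(\Omega)$ are disjoint}.
\end{equation}
In the final family $\kappa n^{-1/\gamma}\le\Lambda(w)\le n^{-1/\gamma}$, where
$\kappa:=\min_j\Lambda(j)$. By (\ref{words}) it has between $n$ and
$\kappa^{-\gamma}n$ words.

\medskip
\emph{Step 2. Lower bound for the probability.} Fix $x\in T\cap\Omega$ and let
$F\subset T$ consist of the points $S_w(x)$. By (\ref{words}),
\[
 e(F)^q\le\sum_w\rho_w\int|S_w(t)-S_w(x)|^{Hq}\dd\mu(t)
 \le C\sum_w\Lambda(w)^q\le C\,n^{-(q-\gamma)/\gamma}=C\,n^{-q/a}.
\]
As $\#F\le\kappa^{-\gamma}n$, this shows $e_\mu(n)\preceq n^{-1/a}$. Proposition
\ref{p:quant} gives $\ph_{W_H}(\eps)\preceq\eps^{-a}$.

\medskip
\emph{Step 3. Upper bound for the probability.} Let $B$ be an open ball with center
$x$ and radius $b$, so small that the concentric ball of radius $2b$ lies in
$\Omega$. Then $\mu(B)>0$, since $x$ is in the support of $\mu$. Put $A_w:=S_w(B)$.
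By (\ref{words}), $\mu(A_w)\ge\rho_w\mu(B)$. Moreover $A_w$ is at distance at least
$b\lambda_w$ from the complement of $S_w(\Omega)$, hence from all the other sets
$A_{w'}$. Lemma \ref{l:lnd} yields
\[
 v_Y(A_w,b\lambda_w)\,\mu(A_w)^{1/q}\ge c\,\Lambda(w)\ge c\,n^{-1/\gamma}.
\]
Taking any $n$ of these sets, we see that $\delta_\mu(n)\ge c\,n^{-1/q-1/a}$ for the
field $Y$ on $\R^N$. Theorem \ref{t:1} and (\ref{YW}) give
$\ph_{W_H}(\eps)\succeq\eps^{-a}$.

\medskip
\emph{Step 4. Hausdorff measure.} Under the open set condition, the Hausdorff
dimension $D$ of $T$ solves $\sum_j\lambda_j^D=1$, and the $D$--dimensional
Hausdorff measure on $T$ is a positive finite multiple of the self--similar measure
with weights $\rho_j=\lambda_j^D$ \cite[Section 5.3]{Hu}. A constant factor in
$\mu$ only rescales $\eps$. For these weights $\gamma(H+D/q)=D$, whence $a=D/H$.
\end{proof}

\noindent{\bf Remark:} Step 2 works for any $x\in T$ and uses only (\ref{hol}).
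Thus $\ph_X(\eps)\preceq\eps^{-\gamma q/(q-\gamma)}$ holds for every field
satisfying (\ref{hol}) and every self--similar measure, with no separation
condition.

\end{document}
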